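\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}

\title{An almost strong relation by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\mu$ is singular and strong limit, and that $2^\mu>\mu^+$.
We give a short proof of the relation $\binom{\mu^+}{\mu}\rightarrow\binom{\tau}{\mu}_{<\cf(\mu)}$ for all $\tau<\mu^+$, the main theorem of a paper of Garti and Villaveces.
The proof uses only basic cardinal arithmetic and the pigeonhole principle.
It needs neither pcf theory nor elementary submodels.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{polarized relation} $\binom{\mu^+}{\mu}\rightarrow\binom{\tau}{\mu}_\theta$ holds if each $c:\mu^+\times\mu\rightarrow\theta$ is constant on some product $A\times B$, where $A\subseteq\mu^+$ has order type $\tau$ and $B\subseteq\mu$ has size $\mu$.
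The case $\tau=\mu^+$ is the \emph{strong} relation, and the conjunction of all the cases $\tau<\mu^+$ is the \emph{almost strong} relation.
Our aim is an elementary proof of the almost strong relation for $\theta<\cf(\mu)$, when $\mu$ is a strong limit singular cardinal and $2^\mu>\mu^+$.

The strong relation fails if $2^\mu=\mu^+$, by Erd\H{o}s, Hajnal and Rado \cite{EHR}, and it is consistent at singular cardinals, by Garti and Shelah \cite{GS}.
For a strong limit singular $\mu$ with $2^\mu>\mu^+$, Shelah \cite[Theorem 2.1]{Sh} obtained the order type $\tau=\mu+1$, and Kojman \cite{Ko} gave a streamlined account of that proof.
The statement for all $\tau<\mu^+$ is due to Garti and Villaveces \cite{GV}.
All three arguments start from a deep theorem of pcf theory, which provides a product of regular cardinals below $\mu$ that is $\mu^{++}$-directed modulo the bounded ideal.
They then build a matrix of elementary submodels, bound its characteristic functions, and reflect along a further chain of submodels.

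We dispense with all of these tools.
The pcf theorem is replaced by a familiar count: $\mu$ has $2^\mu$ subsets of size $\cf(\mu)$, while $\mu^+$ sets of size less than $\mu$ have at most $\mu^+$ subsets between them.
Arbitrary order types come from one application of the pigeonhole principle to functions from $\cf(\mu)$ to $\cf(\mu)$.
We know of no earlier proof without pcf theory, even for $\tau=\mu$ at uncountable cofinality.

The outline of the argument remains Shelah's.
From \cite[Theorem 2.1]{Sh} we take the idea of stabilizing the coloring on $\cf(\mu)$ well-chosen columns, and then building the two sides of the product alternately.
The final recursion is modeled on \cite[Theorem 2.2]{Sh}, which gives the almost strong relation at singular limits of measurable cardinals.
There too, rows are classified by their initial segments and are selected from $\tau$ disjoint intervals.
Our contribution is Claim \ref{clmcover} and Lemma \ref{lemcount}, which together do the work of the measures.

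Two sections follow.
Section 2 concerns small subsets of $\mu^+$ and involves no coloring.
Section 3 contains the counting lemma and the theorem.
It ends with some comments, one of which concerns a step of \cite{GV} that we could not justify.

Throughout, $\mu$ is a strong limit singular cardinal, $\kappa=\cf(\mu)\geq\aleph_0$, and $\langle\mu_i:i<\kappa\rangle$ is an increasing sequence of infinite cardinals cofinal in $\mu$.
Thus $\theta^\nu<\mu$ for all cardinals $\theta,\nu<\mu$.
Also $|[\mu]^\kappa|=\mu^\kappa=2^\mu$, because a set $x\subseteq\mu$ is determined by $\langle x\cap\mu_i:i<\kappa\rangle$.
For a coloring $c$ of $\mu^+\times\mu$, the elements of $\mu^+$ are \emph{rows} and the elements of $\mu$ are \emph{columns}.
A set of rows $Z$ \emph{agrees} at a column $\xi$ if $c$ is constant on $Z\times\{\xi\}$.
General background can be found in \cite{HL}, but no result from the references is used in the proof.

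\section{Arrays of small sets}

For each $\beta<\mu^+$ fix a $\subseteq$-increasing sequence $\langle a(\beta,i):i<\kappa\rangle$ with union $\beta$, such that $|a(\beta,i)|\leq\mu_i$.
We apply these decompositions twice.
This is a weak substitute for the transitive system of decompositions used in \cite{Sh}.

\begin{definition}[Small sets]
\label{defsmall}
For $\delta<\mu^+$ and $k<\kappa$ let
\[
X(\delta,k)=a(\delta,k)\cup\bigcup\{a(\beta,k):\beta\in a(\delta,k)\}.
\]
A set is \emph{$\delta$-small} if it is contained in $X(\delta,k)$ for some $k<\kappa$.
\end{definition}

The sets $X(\delta,k)$ increase with $k$, their union is $\delta$, and $|X(\delta,k)|\leq\mu_k$.
As $\kappa$ is regular, a union of fewer than $\kappa$ many $\delta$-small sets is $\delta$-small.

The next claim lets us assemble a set of large order type from $\kappa$ small pieces.
Each piece can be drawn from any one of $\kappa$ given unbounded sets, and we need not say in advance which one.

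\begin{claim}
\label{clmcover}
Let $\tau<\mu^+$, and let $H_j$ be an unbounded subset of $\mu^+$ for each $j<\kappa$.
For every sufficiently large $\delta<\mu^+$ there are sets $A(i,j)$, for $i,j<\kappa$, such that:
\begin{enumerate}
\item[$(a)$] $A(i,j)$ is a $\delta$-small subset of $H_j$.
\item[$(b)$] For every sequence $\langle j_i:i<\kappa\rangle$ of ordinals below $\kappa$, the order type of $\bigcup_{i<\kappa}A(i,j_i)$ is at least $\tau$.
\end{enumerate}
\end{claim}

\begin{proof}
For $\gamma<\mu^+$ and $j<\kappa$ let $h_j(\gamma)=\min(H_j\setminus\gamma)$.
Choose $s(\gamma)<\mu^+$ above all the $h_j(\gamma)$, and then $\varphi_\gamma:\kappa\rightarrow\kappa$ such that
\[
h_j(\gamma)\in a(s(\gamma),\varphi_\gamma(j))\quad\text{for all }j<\kappa.
\]
Since $\kappa^\kappa<\mu$, a single function $\varphi$ equals $\varphi_\gamma$ for unboundedly many $\gamma<\mu^+$.
From these ordinals select, recursively, a set $T$ of order type $\tau$ such that the intervals $[\gamma,s(\gamma))$ for $\gamma\in T$ are pairwise disjoint.
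Given any $\delta<\mu^+$ above $\sup_{\gamma\in T}s(\gamma)$, put
\[
A(i,j)=\{h_j(\gamma):\gamma\in T\text{ and }s(\gamma)\in a(\delta,i)\}.
\]

Then $A(i,j)\subseteq H_j\cap X(\delta,\max\{i,\varphi(j)\})$, which gives $(a)$.
For $(b)$, let $\gamma\in T$ and take $i$ with $s(\gamma)\in a(\delta,i)$.
The ordinal $h_{j_i}(\gamma)$ lies in $A(i,j_i)\cap[\gamma,s(\gamma))$.
So the union in $(b)$ meets each of our intervals, and these are ordered in type $\tau$.
\end{proof}

\section{The polarized relation}

We begin with the counting lemma.
It is the only place where the assumption $2^\mu>\mu^+$ is used.

\begin{lemma}
\label{lemcount}
Assume that $2^\mu>\mu^+$, $\theta<\mu$ and $c:\mu^+\times\mu\rightarrow\theta$.
There is an unbounded $H\subseteq\mu^+$ such that, for every $\delta<\mu^+$, each $\delta$-small subset of $H$ agrees at $\mu$ many columns.
\end{lemma}

\begin{proof}
For $\delta<\mu^+$ and $k<\kappa$, call two columns $\xi,\eta$ \emph{$(\delta,k)$-equivalent} if $c(\alpha,\xi)=c(\alpha,\eta)$ for all $\alpha\in X(\delta,k)$.
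Let $R(\delta,k)$ be the union of those equivalence classes whose size is less than $\mu_k$.
There are at most $\theta^{\mu_k}$ classes, so $|R(\delta,k)|\leq\theta^{\mu_k}\cdot\mu_k<\mu$.
Hence $R(\delta,k)$ has fewer than $\mu$ subsets, and altogether at most $\mu^+$ sets are contained in some $R(\delta,k)$.
But $|[\mu]^\kappa|=2^\mu>\mu^+$, so there is $Y\in[\mu]^\kappa$ which is contained in no $R(\delta,k)$.
Since $\theta^\kappa<\mu$, there is an unbounded $H\subseteq\mu^+$ which agrees at every column in $Y$.

Let $Z\subseteq H$ be $\delta$-small, and let $k$ be large enough that $Z\subseteq X(\delta,k)$.
Pick $\eta\in Y\setminus R(\delta,k)$.
The set $Z$ agrees at $\eta$, and therefore at every column which is $(\delta,k)$-equivalent to $\eta$.
There are at least $\mu_k$ such columns, because $\eta\notin R(\delta,k)$.
This holds for all large $k<\kappa$, so $Z$ agrees at $\mu$ many columns.
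\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thmmain}
Let $\mu$ be a strong limit singular cardinal such that $2^\mu>\mu^+$.
Then $\binom{\mu^+}{\mu}\rightarrow\binom{\tau}{\mu}_\theta$ for all $\tau<\mu^+$ and all $\theta<\cf(\mu)$.
\end{theorem}

\begin{proof}
Given $c:\mu^+\times\mu\rightarrow\theta$, take $H$ from Lemma \ref{lemcount}.
For each $j<\kappa$, partition the rows $\alpha\in H$ according to the function $c(\alpha,\cdot)\upharpoonright\mu_j$.
These $\kappa$ partitions have at most $\mu$ pieces in total, so the union of all the bounded pieces is bounded in $\mu^+$.
Choose $\alpha^*\in H$ outside this union.
Then for every $j<\kappa$ the set
\[
H_j=\{\alpha\in H: c(\alpha,\xi)=c(\alpha^*,\xi)\text{ for all }\xi<\mu_j\}
\]
is unbounded in $\mu^+$.
Apply Claim \ref{clmcover} to these sets and to $\tau$, obtaining $\delta>\alpha^*$ and sets $A(i,j)$.

By recursion on $i<\kappa$ we choose an ordinal $j_i<\kappa$ and a bounded set $B_i\subseteq\mu$.
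At stage $i$, since $i<\cf(\mu)$, we can choose $j_i$ so that $\bigcup_{\ell<i}B_\ell\subseteq\mu_{j_i}$.
The set
\[
Z_i=\{\alpha^*\}\cup\bigcup_{\ell\leq i}A(\ell,j_\ell)
\]
is a $\delta$-small subset of $H$, so it agrees at $\mu$ many columns.
Let $B_i$ consist of the first $\mu_i$ of these columns.
It is bounded in $\mu$ by the next such column.

Put $A=\bigcup_{i<\kappa}A(i,j_i)$ and $B=\bigcup_{i<\kappa}B_i$.
Then $|B|=\mu$, and $A$ has order type at least $\tau$ by Claim \ref{clmcover}$(b)$.
Moreover,
\begin{equation}
c(\alpha,\xi)=c(\alpha^*,\xi)\quad\text{for all }\alpha\in A\text{ and }\xi\in B.\tag{$*$}
\end{equation}
To see this, let $\alpha\in A(\ell,j_\ell)$ and $\xi\in B_i$.
If $\ell\leq i$, then $\alpha$ and $\alpha^*$ belong to $Z_i$, which agrees at $\xi$.
If $\ell>i$, then $\xi<\mu_{j_\ell}$ and $\alpha\in H_{j_\ell}$.

Finally, as $\theta<\cf(\mu)$, the function $c(\alpha^*,\cdot)$ is constant on some $B'\in[B]^\mu$.
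If $A'\subseteq A$ has order type $\tau$, then $c$ is constant on $A'\times B'$ by $(*)$.
\end{proof}

Only the last paragraph of the proof needs $\theta<\cf(\mu)$.
For any $\theta<\mu$ we still obtain $(*)$, that is, a product of type $\tau$ by $\mu$ on which the color is a function of the column alone.

Let us explain why Claim \ref{clmcover} is present.
In the arXiv version of \cite{GV}, stage $i$ of the main induction produces a set $A_i$ of order type $\delta_i>\mu$.
This set is then taken to be included in one model of the array, although every such model has size less than $\mu$.
We do not see how to carry out this step as written, and we have not compared it with the journal version.
In our proof each stage adds fewer than $\mu$ rows.
The rows added at different stages interleave, and the order type $\tau$ is reached by their union.

The consequence for $2^\mu=\mu^+$ noted in \cite{GV} follows as before, by an observation of Foreman recorded in \cite{Sh}.
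Consider the L\'evy collapse of $2^\mu$ to $\mu^+$, in which descending sequences of length less than $\mu^+$ have lower bounds.
Given a condition and a name for a coloring, build a descending sequence $\langle p_\alpha:\alpha<\mu^+\rangle$ below that condition, with $p_\alpha$ deciding all the colors in row $\alpha$.
Theorem \ref{thmmain}, applied to the decided colors, gives a product $A'\times B'$ with $A'$ bounded in $\mu^+$.
Any $p_\alpha$ with $\alpha\geq\sup A'$ forces that this product is monochromatic.

When $2^\mu=\mu^+$ holds from the start, the count in Lemma \ref{lemcount} breaks down.
Our method therefore does not answer the following question, whose case $\tau=\mu$ at uncountable cofinality is the problem of Erd\H{o}s and Hajnal discussed in \cite{Sh}.

\begin{question}
Does ZFC prove $\binom{\mu^+}{\mu}\rightarrow\binom{\tau}{\mu}_{<\cf(\mu)}$ for every strong limit singular $\mu$ and every $\tau<\mu^+$?
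\end{question}

\end{document}
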